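\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\rn}{\mathbb R^n}
\newcommand{\ree}{\mathbb R^{n+1}}
\newcommand{\reu}{\mathbb R^{n+1}_+}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
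\newcommand{\bB}{\mathbf B}
\newcommand{\bY}{\mathbf Y}
\newcommand{\nt}{\widetilde N}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\rD}{\mathrm D}
\newcommand{\rR}{\mathrm R}
\newcommand{\rN}{\mathrm N}
\newcommand{\rX}{\mathrm X}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\allowdisplaybreaks

\begin{document}

\title[Critical perturbations of arbitrary size]{Critical Perturbations of Arbitrary Size for Second Order Elliptic Operators: Solvability depends only on the principal part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cL=-\dv(A\nabla+B_1)+B_2\cdot\nabla+V$ be an elliptic operator in $\reu$, $n\ge3$, with complex $t$-independent coefficients, where $B_1,B_2\in L^n(\rn)$ and $V\in L^{n/2}(\rn)$ have arbitrary size. Assume only that the variational problem for $\cL$ is well posed. We prove that the $L^p$ Dirichlet problem ($1<p<\infty$), or the $L^p$ regularity or Neumann problem ($1<p<n$), is solvable for $\cL$ with non-tangential maximal function estimates if and only if it is solvable for $-\dv A\nabla$. The solutions are then unique. The restriction $p<n$ is necessary. No structural condition on $A$ and no De Giorgi--Nash--Moser bounds are needed. In particular, a real magnetic potential of any size in $L^n$ does not affect solvability in these ranges.
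\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns boundary value problems in $\reu=\{(x,t):x\in\rn,\ t>0\}$, $n\ge3$, for operators
\begin{equation}\label{op}
\cL=-\dv(A\nabla+B_1)+B_2\cdot\nabla+V
\end{equation}
whose coefficients are complex, measurable and independent of $t$. For some $\lambda>0$ we assume
\begin{equation}\label{ell}
\operatorname{Re}A\xi\cdot\bar\xi\ge\lambda|\xi|^2\quad(\xi\in\mathbb C^{n+1}),\qquad \|A\|_\infty\le\lambda^{-1},\qquad B_1,B_2\in L^n(\rn),\qquad V\in L^{n/2}(\rn).
\end{equation}
Bortz, Hofmann, Luna Garcia, Mayboroda and Poggi \cite{B1,B2} proved that the $L^p$ Dirichlet, regularity and Neumann problems for $\cL$ are well posed under three restrictions: the lower order terms are small, $p$ is close to $2$, and $A$ is close to a Hermitian, block or constant matrix. We replace these restrictions by a necessary and sufficient condition.

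Let $Y=\{u\in L^{2(n+1)/(n-1)}(\reu):\nabla u\in L^2\}$, with norm $\|\nabla u\|_2$, and let $Y_0$ be its subspace of functions with zero trace. The form
\[
B_\cL[u,\vp]=\iint (A\nabla u+B_1u)\cdot\overline{\nabla\vp}+(B_2\cdot\nabla u+Vu)\overline\vp
\]
is bounded on $Y\times Y$. The letter $\rX$ stands for one of $\rD$ (Dirichlet), $\rR$ (regularity) or $\rN$ (Neumann). Put $\cH=Y_0$ if $\rX=\rD,\rR$, and $\cH=Y$ if $\rX=\rN$.

We call $\cL$ \emph{admissible} (for $\rX$) if $B_\cL$ induces an isomorphism $\cH\to\cH^*$. This says that the variational problem is well posed. It holds whenever the form is coercive, and so for small lower order terms. If $\cL$ is admissible, each $f\in C_c^\infty(\rn)$ determines a unique \emph{energy solution} $Pf\in Y$ of $\cL u=0$. For $\rX=\rD,\rR$ it has trace $f$, and for $\rX=\rN$ it satisfies $B_\cL[Pf,\vp]=\int f\,\overline{\Tr\vp}$ for all $\vp\in Y$. As in \cite{KP}, the problem $(\rX)_p$ is \emph{solvable} if the corresponding estimate holds for all $f\in C_c^\infty(\rn)$:
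\begin{equation}\label{solv}
\begin{aligned}
(\rD)_p:&\quad\|\nt(Pf)\|_p\le C\|f\|_p,\\
(\rR)_p:&\quad\|\nt(\nabla Pf)\|_p\le C\|\nabla f\|_p,\\
(\rN)_p:&\quad\|\nt(\nabla Pf)\|_p\le C\|f\|_p.
\end{aligned}
\end{equation}
Here $\nt$ is the non-tangential maximal function built with $L^2$ averages (see Section \ref{s.pre}). The range of exponents will be
\begin{equation}\label{range}
1<p<\infty\quad\text{if }\rX=\rD,\qquad\qquad 1<p<n\quad\text{if }\rX=\rR,\rN.
\end{equation}

Our main result is the following.

\begin{theorem}\label{main}
Let $\rX\in\{\rD,\rR,\rN\}$, let $p$ satisfy \eqref{range}, and let $\cL$ be an admissible operator as in \eqref{op}, \eqref{ell}. Then $(\rX)_p$ is solvable for $\cL$ if and only if it is solvable for $\cL_0=-\dv A\nabla$.
\end{theorem}

Solvability in turn gives existence and uniqueness for general data. Write $p^*=np/(n-p)$ and $Y^{1,p}(\rn)=\{f\in L^{p^*}:\nabla f\in L^p\}$.

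\begin{theorem}\label{wp}
In the setting of Theorem \ref{main}, suppose that $(\rX)_p$ is solvable. Let $f\in L^p(\rn)$ if $\rX=\rD,\rN$, and $f\in Y^{1,p}(\rn)$ if $\rX=\rR$. There is exactly one weak solution $u\in W^{1,2}_{\rm loc}(\reu)$ of $\cL u=0$ with the following properties.
\begin{itemize}
\item[$(\rD)$] $\nt u\in L^p$, and $u\to f$ non-tangentially.
\item[$(\rR)$] $\nt(\nabla u)\in L^p$, $\nt u\in L^{p^*}$, and $u\to f$ non-tangentially.
\item[$(\rN)$] $\nt(\nabla u)\in L^p$, $\nt u\in L^{p^*}$, and $-e_{n+1}\cdot(A\nabla u+B_1u)(\cdot,t)\to f$ in distributions as $t\to0$.
\end{itemize}
It satisfies the estimate in \eqref{solv}. If $\rX=\rD$ and $p\le 2n/(n-2)$, then also $u(\cdot,t)\to f$ in $L^p$.
\end{theorem}

The condition $\nt u\in L^{p^*}$ only fixes the value of $u$ at infinity. Combining the two theorems with known results for $\cL_0$, we obtain the next statement.

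\begin{corollary}\label{cor}
There is $\ep=\ep(n,\lambda)>0$ such that, for every admissible $\cL$, the conclusions of Theorem \ref{wp} hold in the following cases.
\begin{enumerate}[(i)]
\item $A$ is constant: all three problems, for all $p$ in \eqref{range}.
\item $A$ is real symmetric: $(\rD)_p$ for $2-\ep<p<\infty$, and $(\rR)_p$, $(\rN)_p$ for $1<p<2+\ep$.
\item $A$ is real: $(\rD)_p$ for $1/\ep<p<\infty$, and $(\rR)_p$ for $1<p<1+\ep$.
\item $A$ is within $\ep$ in $L^\infty(\rn)$ of a Hermitian, block or constant matrix: all three problems, for $|p-2|<\ep$.
\end{enumerate}
The magnetic Schr\"odinger operator $-(\nabla-i\mathbf a)\cdot A(\nabla-i\mathbf a)+V$ is admissible for all three problems whenever $\mathbf a\in L^n(\rn;\ree)$, $V\in L^{n/2}(\rn)$ and $\operatorname{Re}V\ge0$.
\end{corollary}

The operators in the main theorem of \cite{B2} are those in (iv) with small lower order terms. The reverse implication in Theorem \ref{main} also has content. Mourgoglou \cite{Mou} has constructed a real $t$-independent matrix for which $(\rN)_p$ fails for every $p$. By Theorem \ref{main}, no admissible lower order terms can restore solvability for any $1<p<n$.

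\begin{remark}
We show in Section \ref{s.sharp} that Theorem \ref{main} fails for $(\rR)_p$ and $(\rN)_p$ whenever $n\le p<\infty$, that it fails with $V$ in weak $L^{n/2}$, and that uniqueness can fail without admissibility. For large lower order terms our constants come from a Fredholm argument, so they depend on $\cL$ and not only on the norms in \eqref{ell}. We do not use layer potentials, and we do not address the layer potential representation obtained in \cite{B2}.
\end{remark}

The proof has two parts. First we show that solvability implies a non-tangential estimate for the Poisson problem, with the same exponent (Theorem \ref{poisson}). We solve in the whole space and take a high order finite difference in $t$, with a step so large that all the translated copies of the source lie in the lower half-space. This gives a particular solution with any prescribed polynomial decay. For large $p$, its boundary data may be too rough. We then need a localization estimate (Proposition \ref{loc}), which we obtain from a Runge approximation based on analyticity in $t$. The Poisson estimate disposes of small lower order terms. In the second part, what remains is a bounded perturbation supported in a vertical tube. It is not compact. However, the tube is thin at large heights, so changing the growth rate allowed along the tube alters the relevant operator only by a compact one. This carries invertibility from the energy space to the non-tangential class.

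We turn to earlier work. Apart from \cite{B1,B2}, the closest result is that of Morris and Turner \cite{MT}. For $B_1=B_2=0$, $n\ge5$ and Hermitian or block coefficients, under an accretivity condition on horizontal slices, they solve square function versions of $(\rR)_2$ and $(\rN)_2$ with $V\in L^{n/2}$ not necessarily small. Non-negative reverse H\"older potentials are treated in \cite{Sh94,MT,DM}. Sakellaris \cite{Sak} solves $L^2$ problems with large real lower order terms in bounded Lipschitz domains, under sign conditions and for H\"older continuous $A$. Shen \cite{Sh25} studies the semiclassical magnetic Laplacian.

Several of our tools have precedents. For real coefficients, the link between solvability and the Poisson problem in Carleson spaces is due to Mourgoglou, Poggi and Tolsa \cite{MPT}, and to Feneuil and Li \cite{FL} in the Neumann case. That $t$-derivatives improve decay is a basic device of \cite{AAAHK,B1,B2}. That $|B_i|\,dx\,dt$ is a Carleson measure is observed in \cite{B2}. The passage between solvability and local reverse H\"older inequalities follows the pattern of \cite{KP,Sh06}. Comparing a Fredholm operator on two nested spaces is a classical argument; see \cite{KM}.

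Section \ref{s.pre} contains notation and local estimates. Section \ref{s.decay} constructs the decaying solutions, Section \ref{s.loc} proves localization, and Section \ref{s.poisson} treats the Poisson problem. Theorem \ref{main} is proved in Section \ref{s.pert} and Theorem \ref{wp} in Section \ref{s.wp}. Section \ref{s.sharp} contains the proof of Corollary \ref{cor} and the examples.

\section{Notation and Preliminaries}\label{s.pre}

\begin{itemize}[leftmargin=*]
\item As in \cite[Lemma 2.17]{B1}, we take $V=0$. Indeed $V=\dv_xW$ with $W=\nabla\Delta^{-1}V\in L^n(\rn)$, and replacing $(B_1,B_2,V)$ by $(B_1-(W,0),B_2-(W,0),0)$ changes neither the form nor the conormal derivative. We put $b=|B_1|+|B_2|$.

\item We write $2^*=\frac{2n}{n-2}$, $2_*=\frac{2n}{n+2}$, $2_\#=\frac{2n}{n+1}$, $Z=(x,t)$ and $\langle Z\rangle=(1+|Z|^2)^{1/2}$. The letter $K$ denotes a dimensional dilation factor, which may increase from line to line. We denote by $\cM$ the Hardy--Littlewood maximal operator on $\rn$, by $I_1$ the Riesz potential of order one, and $\cM_rf=(\cM|f|^r)^{1/r}$.

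\item For a ball $\Delta=\Delta(x,r)\subset\rn$, let $\bB_\Delta\subset\ree$ be the ball with center $(x,0)$ and radius $r$, and let $T_\Delta$ be its upper half. When $x=0$ we write $\Delta_r$, $\bB_r$, $T_r$.

\item Let $\bY$ be the analogue of $Y$ on $\ree$, and let $L^aL^q=L^a_tL^q_x$. The Sobolev and Hardy inequalities on slices give, for $u\in Y$ or $u\in\bY$,
\begin{equation}\label{sob}
\|u\|_{L^2L^{2^*}}+\|u/|x|\|_2+\|bu\|_2\lesssim\|\nabla u\|_2.
\end{equation}
The expression $H-\dv F$ denotes the functional $\vp\mapsto\iint H\overline\vp+F\cdot\overline{\nabla\vp}$. It is bounded if $H\in L^2L^{2_*}$ and $F\in L^2$.

\item Let $\mathcal C_{y,t}=\{(z,s):|z-y|<t/8,\ |s-t|<t/8\}$ and
\[
\nt F(x)=\sup_{|y-x|<t}\Big(\fint_{\mathcal C_{y,t}}|F|^2\Big)^{1/2}.
\]
In $\nt^rF$ the supremum is restricted to $t<r$. We say that $u\to f$ \emph{non-tangentially} if, for a.e.\ $x$, $\fint_{\mathcal C_{y,t}}|u-f(x)|^2\to0$ as $t\to0$ with $|y-x|<t$.

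\item For a dyadic cube $Q\subset\rn$, with parent $\widehat Q$, put $W_Q=Q\times(\ell(Q),2\ell(Q))$ and
\[
a_Q(F)=\Big(\fint_{W_Q}|F|^2\Big)^{1/2},\qquad a_Q^*(H)=\Big(\fint_{\ell(Q)}^{2\ell(Q)}\Big(\fint_Q|H|^{2_*}dx\Big)^{2/2_*}dt\Big)^{1/2}.
\]
For $c\in L^n(\rn)$ we write $c_Q=\|c\|_{L^n(Q)}$.
\end{itemize}

To treat the three problems together we use the following table.
\[
\begin{array}{c|c|c|c|c|c|c|c}
\rX&\sigma&\cN u&[f]&\cF^p&\cE&\cE^1&p_\rX\\ \hline
\rD&0&\nt(|u|+t|\nabla u|)&|f|&L^p&\dot H^{1/2}&Y^{1,2}(\rn)&2^*\\
\rR&1&\nt(\nabla u)&|\nabla f|&Y^{1,p}(\rn)&\dot H^{1/2}&Y^{1,2}(\rn)&2\\
\rN&1&\nt(\nabla u)&|f|&L^p&\dot H^{-1/2}&L^2&2
\end{array}
\]
Thus $\|f\|_{\cF^p}=\|[f]\|_p$, the space $\cE$ consists of the energy data, and $\cE^1\subset\cF^{p_\rX}$. If $\sigma=1$, then $\cF^{2_\#}\subset\cE$. We define $\cN^r$ by using $\nt^r$. We put $\|u\|_{\cX^p}=\|\cN u\|_p$ if $\sigma=0$, and $\|u\|_{\cX^p}=\|\cN u\|_p+\|\nt u\|_{p^*}$ if $\sigma=1$. For a standard mollifier $\phi_\ep$ on $\rn$, Plancherel's theorem gives
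\begin{equation}\label{moll}
\|f-\phi_\ep*f\|_\cE\lesssim\ep^{1/2}\|f\|_{\cE^1}.
\end{equation}

\subsection{Real variable tools}
A \emph{$q$-molecule} for a cube $Q$ with center $x_Q$ is a function $\mu\ge0$ with $\int\langle(x-x_Q)/\ell(Q)\rangle^{(n+1)q}\mu^q\,dx\le|Q|$. The following facts are standard.

\begin{lemma}\label{rv}
Let $1<p<\infty$, and let $\Delta$ have radius $r$.
\begin{enumerate}[(i)]
\item $a_Q(F)\lesssim\fint_{KQ}\nt^{K\ell(Q)}F$. Hence $\|\sup_Qa_Q(F)\one_Q\|_p\lesssim\|\nt F\|_p$, and enlarging the cones or the Whitney regions gives an equivalent $L^p$ norm.
\item $\nt F\le\nt^rF+C\fint_{3\Delta}\nt F$ on $\Delta$, and $\big(\fint_{T_\Delta}|F|^2\big)^{1/2}\lesssim\big(\fint_{K\Delta}(\nt F)^{2_\#}\big)^{1/2_\#}$.
\item If $p<n$, then
\[
\Big(\fint_\Delta(\nt^ru)^{p^*}\Big)^{1/p^*}\lesssim r\Big(\fint_{K\Delta}\nt^{Kr}(\nabla u)^p\Big)^{1/p}+\Big(\fint_{T_{K\Delta}}|u|^2\Big)^{1/2}.
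\]
Also $\|\nt u\|_{p^*}\lesssim\|\nt(\nabla u)\|_p$ if the Whitney averages of $u$ tend to $0$ as $t\to\infty$.
\item $\|\sum_Qc_Qd_Q\one_Q\|_p\lesssim\|c\|_n\|\sup_Qd_Q\one_Q\|_p$ for $c\in L^n$ and numbers $d_Q\ge0$.
\item If $q>p$, $\mu_i$ is a $q$-molecule for a cube $Q_i$, and $\nu_i\ge0$, then $\|\sum\nu_i\mu_i\|_p\lesssim\|\sum\nu_i\one_{Q_i}\|_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $L^2$ average of $F$ on $\mathcal C_{y,t}$ is at most $\inf_{\Delta(y,t)}\nt F$. This gives (i) and the first half of (ii). Let $\Phi=\sup a_Q(F)\one_Q$, over those $Q$ for which $W_Q$ meets $T_\Delta$. Among these cubes, $\sum_{a_Q(F)>\alpha}|W_Q|\lesssim|\{\Phi>\alpha\}|^{1+1/n}$. Integration against $\alpha\,d\alpha$ gives $\iint_{T_\Delta}|F|^2\lesssim\|\Phi\|_{2_\#}^2$, and $\Phi\lesssim\cM(\one_{K\Delta}\nt F)$ by (i).

For (iii), use Poincar\'e's inequality and (i) along a vertical chain of Whitney regions. On $\Delta$ this bounds $\nt^ru$ by $I_1(\one_{K\Delta}\nt^{Kr}\nabla u)$ plus an average of $u$ at height $r$. Continuing the chain to infinity gives $\nt u\lesssim I_1\nt(\nabla u)$.

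By H\"older's inequality, the sum of $c_Q|Q|$ over the $k$-th generation of subcubes of $Q_0$ is at most $2^{-k}\|c\|_n|Q_0|$. Carleson's lemma then gives $\sum c_Qd_Q\int_Qg\lesssim\|c\|_n\int(\sup d_Q\one_Q)\cM g$ for $g\ge0$, and (iv) follows by duality. So does (v), because $\int\mu_ig\lesssim|Q_i|\inf_{Q_i}\cM_{q'}g$ and $q'<p'$.
\end{proof}

By (ii), for $p\ge2_\#$ and $\Delta$ of radius $r$,
\begin{equation}\label{box}
r^{-\sigma}\Big(\fint_{T_\Delta}|v|^2\Big)^{1/2}\lesssim r^{-n/p}\|v\|_{\cX^p}.
\end{equation}
We use Gehring's lemma in the form of Giaquinta and Modica \cite[Ch.~V]{Gia}.

\begin{lemma}\label{gehring}
Let $0<\theta<1$, $C_0\ge1$ and $R_0\in(0,\infty]$. Suppose that $g,k\ge0$ are locally integrable and that $\fint_\Delta g\le C_0(\fint_{K\Delta}g^\theta)^{1/\theta}+\fint_{K\Delta}k$ for all balls of radius at most $R_0$. There is $\ep=\ep(n,K,\theta,C_0)>0$ such that, for these balls and $1<q\le1+\ep$,
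\[
\Big(\fint_\Delta g^q\Big)^{1/q}\lesssim\fint_{2\Delta}g+\Big(\fint_{2\Delta}k^q\Big)^{1/q}.
\]
In particular, $\|g\|_q\lesssim\|k\|_q$ if $R_0=\infty$ and $g\in L^1(\rn)$.
\end{lemma}

\subsection{Properties of solutions}
From now on $\cL$ is admissible. Then $P:\cE\to Y$ is bounded. For $\Lambda\in Y^*$, let $G\Lambda\in\cH$ be defined by $B_\cL[G\Lambda,\vp]=\langle\Lambda,\vp\rangle$ for $\vp\in\cH$. For a real Lipschitz function $\psi$ we have $B_\cL[\psi u,\vp]=B_\cL[u,\psi\vp]+\langle[\cL,\psi]u,\vp\rangle$, where
\begin{equation}\label{comm}
[\cL,\psi]u=H-\dv F,\qquad F=uA\nabla\psi,\qquad H=-(A\nabla u+B_1u-B_2u)\cdot\nabla\psi.
\end{equation}
We call $u$ a \emph{null solution} in an open set $U\subset\ree$ if $\chi u\in\cH$ and $B_\cL[u,\chi\vp]=0$ for all $\chi\in C_c^\infty(U)$ and $\vp\in\cH$. That is, $u$ solves the equation in $U\cap\reu$ with zero boundary data. Norms of such a function are taken over the part of a set that lies in $\reu$.

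Since the form need not be coercive, even Caccioppoli's inequality needs a proof.

\begin{lemma}\label{local}
The operator $\cL:\bY\to\bY^*$ is an isomorphism. The following hold for every sufficiently small $\delta\in(0,1)$, both for $\cH$ and with $\bY$ in place of $\cH$. Here $\bB$ is any ball, and $R$ is its radius.
\begin{enumerate}[(i)]
\item Let $\varpi=\varpi(x)$ be Lipschitz, bounded above and away from zero, with $|x||\nabla\varpi|\le\delta\varpi$. Then for $g\in\cH$,
\[
\|\varpi\nabla g\|_2+\|\varpi g\|_{L^2L^{2^*}}\lesssim\sup_{\|\vp\|_\cH\le1}|B_\cL[g,\varpi\vp]|.
\]
\item If $u$ is a null solution in $3\bB$ and $0<\rho\le R$, then
\[
\big\||\nabla u|+\rho^{-1}|u|\big\|_{L^2(\bB\cap\{|x|<\rho\})}\lesssim(\rho/R)^\delta\big\||\nabla u|+R^{-1}|u|\big\|_{L^2(3\bB)}.
\]
\item If $u$ is a null solution in $2\bB$, then $\|\nabla u\|_{L^2(\bB)}\lesssim R^{-1}\|u\|_{L^2(2\bB)}$.
\end{enumerate}
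\end{lemma}

\begin{proof}
A function $u\in C_c^\infty(\ree)$ can be translated vertically into $\reu$. So admissibility gives $\|u\|_\bY\lesssim\|\cL u\|_{\bY^*}$, and likewise for $\cL^*$. This proves the first claim.

(i) By \eqref{sob}, the left side is $\lesssim\|\varpi g\|_\cH$, and the terms of $[\cL,\varpi]g$ in \eqref{comm} satisfy $\|F\|_2+\||x|H\|_2\lesssim\delta\|\varpi g\|_\cH$. Admissibility and Hardy's inequality give
\[
\|\varpi g\|_\cH\lesssim\sup_{\|\vp\|_\cH\le1}|B_\cL[g,\varpi\vp]|+\delta\|\varpi g\|_\cH,
\]
and the last term is absorbed.

(ii) Take $\varpi=(R/\min\{\max\{|x|,\rho\},R\})^\delta$ and $g=\chi u$, where $\chi\in C_c^\infty(2\bB)$ is a standard cutoff equal to $1$ on $\bB$. Then $B_\cL[g,\varpi\vp]=\langle[\cL,\chi]u,\varpi\vp\rangle$ and $\|\varpi\nabla\chi\|_{L^\infty L^n}\lesssim1$. By H\"older's inequality and \eqref{sob}, the supremum in (i) is $\lesssim\|\nabla u\|_{L^2(2\bB)}+\|\one_{2\bB}u\|_{L^2L^{2^*}}$. The claim follows from (i), since $\varpi=(R/\rho)^\delta$ for $|x|<\rho$.

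(iii) Write $b\le b'+\rho\one_{\{|x|<\rho\}}$, with $\rho$ large and fixed so that $\|b'\|_n$ is small. Test the equation with $\chi^2u$ and absorb the contribution of $b'$. This gives
\[
\|\nabla u\|_{L^2(\bB)}\lesssim R^{-1}\|u\|_{L^2(2\bB)}+\rho\|u\|_{L^2(2\bB\cap\{|x|<\rho\})}.
\]
We apply (ii) to the last term when $R$ is large, and estimate it trivially otherwise. For every $\ep>0$, every ball, and every null solution in $6\bB$ we obtain
\begin{equation}\label{precacc}
R\|\nabla u\|_{L^2(\bB)}\le C_\ep\|u\|_{L^2(6\bB)}+\ep R\|\nabla u\|_{L^2(6\bB)}.
\end{equation}
Let $u$ be a null solution near the closure of a ball $\bB^0$. Let $S<\infty$ be the supremum of the left side of \eqref{precacc} over the balls with $12\bB\subset\bB^0$. Cover such a ball by boundedly many balls of radius $R/12$ centered in it, and apply \eqref{precacc} to these. Then $S\le C_\ep'\|u\|_{L^2(\bB^0)}+C\ep S$. Choosing $\ep$ small and covering once more proves (iii).
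\end{proof}

By (iii) and difference quotients, the $t$-derivatives of a solution are solutions in the interior. Applying (iii) $k$ times on balls of radius about $R/k$, we get for a solution in the whole ball $2\bB$
\begin{equation}\label{analytic}
\|\partial_t^ku\|_{L^2(\bB)}+R\|\nabla\partial_t^ku\|_{L^2(\bB)}\le(Ck/R)^k\|u\|_{L^2(2\bB)},\qquad k\ge1.
\end{equation}
Lemmas \ref{rv} and \ref{local}, and the density of $C_c^\infty$ in $\cE\cap\cF^p$, show that in the range \eqref{range} solvability is equivalent to
\begin{equation}\label{solv2}
\|Pf\|_{\cX^p}\lesssim\|f\|_{\cF^p},\qquad f\in\cE\cap\cF^p.
\end{equation}

In Sections \ref{s.decay}--\ref{s.poisson}, constants depend on $\cL$ only through $\lambda$, $\|b\|_n$, the norm of $G$, the constant in Lemma \ref{local}(iii) and, where it is assumed, the constant in \eqref{solv2}. All of these are invariant under dilations and horizontal translations. We may therefore rescale freely.

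\section{Solutions with Rapid Decay}\label{s.decay}

No solvability is assumed in this section, and $M>n+3$ is an arbitrary integer.

If $\Lambda=H-\dv F$ is given in $\reu$, we extend it to $\ree$ by extending $F$ evenly in $t$ and $H$ by zero. Suppose that $\Lambda\in Y^*$, that $m\in Y$ solves $\cL m=\Lambda$ in $\reu$, and that $\partial_t\nabla m$ and $\partial_tF$ are square integrable near $t=0$. Then
\begin{equation}\label{datum}
m=G\Lambda+P\gamma,\qquad\text{where}\quad\gamma=\begin{cases}m(\cdot,0),&\rX=\rD,\rR,\\ -e_{n+1}\cdot(A\nabla m+B_1m-F)(\cdot,0),&\rX=\rN,\end{cases}
\end{equation}
and $\gamma\in\cE\cap\cE^1$. For $\rX=\rN$, this follows on testing with $\vp\min\{1,t/\ep\}$ and letting $\ep\to0$.

We call $\Lambda=H-\dv F$ a \emph{unit source} if $H$ and $F$ vanish outside $T_{4n}$ and
\[
\|F\|_2+\|H\|_{L^2L^{2_*}}+\|\partial_tF\|_{L^2(t<1)}+\|H\|_{L^2(t<1)}\le1.
\]

\begin{lemma}\label{mol}
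For every unit source $\Lambda$ there is $m$ with $\cL m=\Lambda$ in $\{t>-1\}$ and
\begin{equation}\label{mdecay}
\|\langle Z\rangle^Mm\|_{W^{1,2}(\ree)}+\|\langle x\rangle^M\partial_tm\|_{W^{1,2}(|t|<1/2)}\le C_M.
\end{equation}
Consequently \eqref{datum} holds, and $m^0=\sup_{|t|<1/2}|m|$ and $m^1=\sup_{|t|<1/2}|\nabla m|$ satisfy
\begin{equation}\label{msup}
\|\langle x\rangle^Mm^0\|_{2^*}+\|\langle x\rangle^Mm^1\|_2+\|\langle x\rangle^M\gamma\|_{\cE^1}\le C_M.
\end{equation}
\end{lemma}

\begin{proof}
Let $U=\cL^{-1}\Lambda\in\bY$, let $\tau U(x,t)=U(x,t+4n+1)$, and put
\[
m=(I-\tau)^{M+2}U.
\]
For $k\ge1$ the function $\tau^kU$ is a solution in $\{t>-1\}$. Hence $\cL m=\Lambda$ there.

Outside $\bB_{4n}$ the function $\partial_tU\in L^2$ is a solution. By \eqref{analytic}, on the annulus $|Z|\approx2^j$ with $j$ large,
\[
\|\partial_t^kU\|_{L^2}+2^j\|\nabla\partial_t^kU\|_{L^2}\lesssim_k2^{j(1-k)},\qquad k\ge1.
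\]
Since $m$ is an integral of bounded vertical translates of $\partial_t^{M+2}U$, this proves \eqref{mdecay} outside a fixed ball.

It remains to bound $\partial_tm$ in $W^{1,2}(|t|<1/2)$. The terms $\tau^kU$ with $k\ge1$ are controlled by Caccioppoli's inequality. Choose $\eta\in C_c^\infty(-1,1)$ equal to $1$ for $|t|\le3/4$, and let $\Lambda'=\eta H-\dv(\eta F)$. Then $\partial_t\Lambda'$ is bounded in $\bY^*$, so $\partial_t\cL^{-1}\Lambda'$ is bounded in $\bY$. The function $\cL^{-1}(\Lambda-\Lambda')$ is a solution for $|t|<3/4$, and Caccioppoli's inequality applies again. Finally, \eqref{msup} follows from \eqref{mdecay}, \eqref{sob} and the fundamental theorem of calculus in $t$.
\end{proof}

Next we show that an energy solution decays rapidly after a smooth correction of its datum. Let $(\zeta_j)_{j\ge0}$ be a smooth dyadic partition of unity on $\rn$, with $\supp\zeta_0\subset\Delta_2$ and $\supp\zeta_j\subset\Delta_{2^{j+1}}\setminus\Delta_{2^{j-1}}$ for $j\ge1$. Put
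\[
\|f\|_{(M)}=\sum_j2^{jM}\|\zeta_jf\|_\cE.
\]
By scaling, the $\zeta_j$ are uniformly bounded multipliers on $\cE$. Hence
\begin{equation}\label{suppR}
\|f\|_{(M)}\lesssim R^M\|f\|_\cE\qquad\text{if }\supp f\subset\Delta_R,\ R\ge1.
\end{equation}

\begin{lemma}\label{smooth}
If $\|f\|_{(M)}<\infty$, there is $g\in C^1(\rn)$ with
\[
\big\|\langle x\rangle^M(|g|+|\nabla g|)\big\|_\infty+\|\langle Z\rangle^{M-1}P(f+g)\|_{W^{1,2}(\reu)}\lesssim\|f\|_{(M)}.
\]
\end{lemma}

\begin{proof}
Let $0<\ep<1$. We claim that there are $f'$ and $g$ such that, with $v=P(f-f'+g)$,
\begin{equation}\label{step}
\|f'\|_{(M)}\le C\ep^{1/2}\|f\|_{(M)},\qquad\big\|\langle x\rangle^M(|g|+|\nabla g|)\big\|_\infty+\|\langle Z\rangle^{M-1}v\|_{W^{1,2}}\le C_\ep\|f\|_{(M)}.
\end{equation}
Given the claim, fix $\ep$ with $C\ep^{1/2}\le1/2$, repeat the construction with $f'$ in place of $f$, and sum the resulting geometric series. This proves the lemma.

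Suppose first that $\supp f\subset\Delta_1$ and $\|f\|_\cE=1$. Let $u=Pf$, and let $\chi\in C_c^\infty(\bB_3)$ equal $1$ on $\bB_2$. By \eqref{comm}, $\Lambda=[\cL,\chi]u$ is a bounded multiple of a unit source, and $\chi u=G\Lambda+Pf$. Take $m$ and $\gamma$ from Lemma \ref{mol}, with $M+1$ in place of $M$. Then $v:=\chi u-m=P(f-\gamma)$. Put
\[
g=-\phi_\ep*\gamma,\qquad f'=\gamma-\phi_\ep*\gamma=\sum_k\big(\zeta_k\gamma-\phi_\ep*(\zeta_k\gamma)\big).
\]
Since $\|\zeta_k\gamma\|_{\cE^1}\lesssim2^{-k(M+1)}$, the bounds \eqref{moll}, \eqref{suppR}, \eqref{mdecay} and \eqref{msup} give \eqref{step}.

Now let $\supp f\subset\Delta_R$ with $R\ge1$. Rescale by the dilations that preserve the norms of $\cE$ and $Y$. Scaling back increases each norm on the left of \eqref{step} by a factor of at most $CR^M$. So \eqref{step} holds with $R^M\|f\|_\cE$ in place of $\|f\|_{(M)}$. Apply this to each $\zeta_jf$ and sum.
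\end{proof}

\section{Localization}\label{s.loc}

We first approximate a null solution, to high order near a boundary point, by a global solution with regular datum.

\begin{lemma}\label{runge}
Let $p\ge p_\rX$ satisfy \eqref{range}, $M\in\mathbb N$ and $0<\rho<1/100$. Let $u$ be a null solution in $\bB_2$ with $\|u\|_{W^{1,2}(T_2)}\le1$. There is $f\in\cE\cap\cF^p$, vanishing on $\Delta_{4\rho}$, such that
\[
\|f\|_{\cF^p}\le C_{M,\rho},\qquad\|u-Pf\|_{L^2(T_{4\rho})}\le C_M\rho^{M-1}.
\]
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\bB_{3/2})$ equal $1$ on $\bB_1$, and put $\Lambda_0=[\cL,\chi]u$, so that $\chi u=G\Lambda_0$. Extended as in Section \ref{s.decay}, $\Lambda_0$ is supported in $\bB_{3/2}\setminus\bB_1$, and $\Lambda_0$, $\partial_t\Lambda_0$ are bounded in $\bY^*$. We construct a solution of $\cL m=\Lambda_0$ in $\{t>-1\}$ which is very small near the origin.

\emph{Step 1: moving the source off the $t$-axis.} Let $\psi=\psi(x)$ be a standard cutoff, equal to $1$ on $\Delta_{20\rho}$ and supported in $\Delta_{40\rho}$. By \eqref{sob} it is a multiplier on $\bY$, uniformly in $\rho$. Fix $\eta_1,\dots,\eta_M\in C_c^\infty(\bB_2\setminus\overline{\bB_{1/2}})$, with $\eta_1=1$ near the closure of $\bB_{3/2}\setminus\bB_1$ and $\eta_{k+1}=1$ near $\supp\eta_k$. For $1\le k\le M$ define
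\[
U_k=\cL^{-1}(\psi\Lambda_{k-1}),\qquad\Lambda_k=\psi\Lambda_{k-1}-\cL(\eta_kU_k)=-[\cL,\eta_k]U_k.
\]
These objects and their first $t$-derivatives are bounded by $C_M$ in $\bY$ and $\bY^*$ respectively. Hardy's inequality gives $\|v\|_{L^2(|x|<40\rho)}\lesssim\rho\|v\|_\bY$. In $\langle\Lambda_k,\psi\vp\rangle$, apply this to $U_k$ in the term $F$ of \eqref{comm}, and to $\vp$ in the term $H$. We find $\|\psi\Lambda_k\|_{\bY^*}\lesssim\rho\|\psi\Lambda_{k-1}\|_{\bY^*}$. Therefore
\[
\Lambda_0=\cL z+\psi\Lambda_M+\Lambda',\qquad z=\sum_{k=1}^M\eta_kU_k,\qquad\Lambda'=\sum_{k=0}^M(1-\psi)\Lambda_k.
\]
Here $z=0$ on $\bB_{1/2}$, $\|\psi\Lambda_M\|_{\bY^*}\le C_M\rho^M$, and $\Lambda'$ is supported in $\bB_2\cap\{|x|\ge20\rho\}$.

\emph{Step 2: analytic continuation in $t$.} The function $U=\cL^{-1}\Lambda'$ is a solution in the cylinder $|x|<20\rho$ and in $\{t>2\}$. By \eqref{analytic}, the map
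\[
\Phi(s)=U(\cdot,\cdot+s)\in W^{1,2}(\bB_{10\rho})
\]
extends holomorphically to a strip $|\operatorname{Im}s|<2c\rho$, where it is bounded by $C_{M,\rho}$. Let $\Gamma$ be the boundary of the rectangle $[-1,5]\times[-c\rho,c\rho]$. By Runge's theorem, $1/s$ is a uniform limit on $\Gamma$ of linear combinations of the functions $(s-4)^{-k-1}$, $k\ge0$. Cauchy's formula now gives finitely many numbers $\kappa_k$, independent of $u$, with $\|\Phi(0)-\sum_k\kappa_k\Phi^{(k)}(4)\|\le\rho^M$. Put
\[
m=z+\cL^{-1}(\psi\Lambda_M)+U-\sum_k\kappa_k\,\partial_t^kU(\cdot,\cdot+4).
\]
Then $\cL m=\Lambda_0$ in $\{t>-1\}$, and
\[
\|m\|_{W^{1,2}(\bB_{10\rho})}\le C_M\rho^M,\qquad\|m\|_Y+\|\partial_tm\|_Y\le C_{M,\rho}.
\]

\emph{Step 3: the datum.} By \eqref{datum}, $\chi u=m-P\gamma$ with $\|\gamma\|_{\cE^1}\le C_{M,\rho}$. Let $\zeta\in C_c^\infty(\bB_{9\rho})$ be a standard cutoff equal to $1$ on $\bB_{5\rho}$. The datum $\zeta\gamma$ is the trace of $\zeta m$ if $\rX=\rD,\rR$, and is the functional $\vp\mapsto B_\cL[m,\zeta\vp]$ if $\rX=\rN$. In both cases $\|\zeta\gamma\|_\cE\le C_M\rho^{M-1}$. Let $f=-\phi_\ep*((1-\zeta)\gamma)$. For $\ep=\ep(M,\rho)<\rho$ small, \eqref{moll} gives $\|f+\gamma\|_\cE\le C_M\rho^{M-1}$. Also $f=0$ on $\Delta_{4\rho}$, and $\|f\|_{\cF^p}\le C_{M,\rho}$ by Young's inequality. Since $u-Pf=m-P(f+\gamma)$ on $T_{4\rho}$, the proof is complete.
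\end{proof}

\begin{proposition}[Localization]\label{loc}
Let $(\rX)_p$ be solvable, where $p\ge p_\rX$ satisfies \eqref{range}. If $\Delta$ has radius $r$ and $u$ is a null solution in $\bB_{4\Delta}$, then
\begin{equation}\label{eloc}
\Big(\fint_\Delta(\cN^ru)^p\Big)^{1/p}\lesssim r^{-\sigma}\Big(\fint_{T_{4\Delta}}|u|^2\Big)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $S(\ep)$ be the best constant in \eqref{eloc}, over all balls and null solutions, when the cones are truncated to $\ep r<t<r$. It is finite by Caccioppoli's inequality. Rescale so that $\Delta=\Delta_1$ and $\|u\|_{L^2(T_4)}=1$. Fix a small $\rho$, and let $\Delta'=\Delta(x_0,\rho)$ with $x_0\in\Delta_1$. Take $f$ from Lemma \ref{runge}, applied at $x_0$ with $M=n+4$.

On $\Delta'$, the heights $\rho\le t<1$ contribute at most $C_\rho$ to the maximal function. For the heights $\ep<t<\rho$ write $u=Pf+(u-Pf)$. By solvability, the $L^p$ average of $\cN Pf$ on $\Delta'$ is at most $C_\rho$. The function $u-Pf$ is a null solution in $\bB_{4\Delta'}$, so its contribution to the $L^p$ average is at most
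\[
CS(\ep)\rho^{-\sigma-(n+1)/2}\rho^{M-1}\le C\rho S(\ep).
\]
Cover $\Delta_1$ by such balls with bounded overlap. We get $S(\ep)\le C_\rho+C\rho S(\ep)$, with $C$ independent of $\rho$. Choose $\rho$ with $C\rho\le1/2$, and let $\ep\to0$.
\end{proof}

There is also a version with data. Let $u=G(H-\dv F)+Pf$, where $H$ and $F$ vanish in $T_{4\Delta}$. Let $\chi\in C_c^\infty(5\Delta)$ be a standard cutoff equal to $1$ on $4\Delta$. Then $u-P(\chi f)$ is a null solution in $\bB_{4\Delta}$. So \eqref{eloc}, \eqref{solv2} and \eqref{box} give
\begin{equation}\label{elocdata}
\Big(\fint_\Delta(\cN^ru)^p\Big)^{1/p}\lesssim r^{-\sigma}\Big(\fint_{T_{4\Delta}}|u|^2\Big)^{1/2}+r^{-n/p}\|\chi f\|_{\cF^p}.
\end{equation}

\section{Non-tangential Maximal Function Estimates for the Poisson Problem}\label{s.poisson}

When $\sigma=1$ the field $B_1u$ does not vanish at the boundary, so it satisfies no Carleson condition. We therefore allow a part of the source which is controlled through its $t$-derivative.

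\begin{definition}
A \emph{source} is a triple $\Lambda=(H,F_0,F_1)$ on $\reu$ with $H\in L^2L^{2_*}$ and $F_0,F_1,t\partial_tF_1\in L^2$, where $F_1=0$ if $\rX=\rD$. It acts as the functional $H-\dv(F_0+F_1)\in Y^*$. Its \emph{control function} is
\[
h_\Lambda=\sum_Q\nu_Q\one_Q+\sup_Qa_Q(F_1)\one_Q,\qquad\nu_Q=\ell(Q)^{1-\sigma}\big(\ell(Q)a_Q^*(H)+a_Q(F_0)+\ell(Q)a_Q(\partial_tF_1)\big).
\]
\end{definition}

\begin{theorem}\label{poisson}
If $(\rX)_p$ is solvable and $p$ satisfies \eqref{range}, then for every source $\Lambda$,
\begin{equation}\label{epoisson}
\|G\Lambda\|_{\cX^p}\lesssim\|h_\Lambda\|_p.
\end{equation}
\end{theorem}

\begin{proof}
Since $G\Lambda\in Y$, it is enough by Lemma \ref{rv}(iii) to bound $\|\cN G\Lambda\|_p$.

\smallskip\noindent\textbf{Case 1: $p<p_\rX$.} Put
\[
\Lambda_Q=\one_{W_Q}H-\dv(\one_{W_Q}F_0+F_Q),\qquad F_Q(x,t)=-\int_t^\infty(\one_{W_Q}\partial_tF_1)(x,s)\,ds.
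\]
The sum of the $F_Q$ over $2^{-k}\le\ell(Q)<2^k$ converges in $L^2$ to
\[
\one_{\{t<2^k\}}\big(F_1(x,\max\{t,2^{-k}\})-F_1(x,2^k)\big).
\]
This tends to $F_1$ in $L^2$, because $s\|F_1(\cdot,s)\|_2^2\lesssim\iint_{s<t<2s}|F_1|^2+|t\partial_tF_1|^2$. So $\Lambda$ is a limit in $Y^*$ of finite sums of the $\Lambda_Q$. By Fatou's lemma it suffices to treat such a sum.

After rescaling $Q$ to $[0,1)^n$, $\Lambda_Q$ is $C\nu_Q$ times a unit source. Lemma \ref{mol} gives $m_Q=G\Lambda_Q+P\gamma_Q$. In these coordinates the heights $t\ge1/4$ contribute at most $C\nu_Q\langle x\rangle^{1-M}$ to $\cN m_Q(x)$. The heights $t<1/4$ contribute at most $C\cM_2(\one_{\Delta(x,1)}m_Q^\sigma)(x)$. For $\rX=\rD$ this uses Caccioppoli's inequality, since $\cL m_Q=0$ for $|t|<1$. Fix $q\in(p,p_\rX)$. By \eqref{msup} and the maximal theorem (Kolmogorov's inequality if $p_\rX=2$),
\begin{equation}\label{molbound}
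\cN m_Q+[\gamma_Q]\le C\nu_Q\mu_Q,
\end{equation}
where $\mu_Q$ is a $q$-molecule for $Q$. Now $G\sum\Lambda_Q=\sum m_Q-P\sum\gamma_Q$, and \eqref{epoisson} follows from \eqref{solv2} and Lemma \ref{rv}(v).

\smallskip\noindent\textbf{Case 2: $\rX=\rD$ and $p\ge2^*$.} It suffices to modify $m_Q$ and $\gamma_Q$ so that \eqref{molbound} holds for some $q>p$. Normalize $Q=[0,1)^n$ and $\nu_Q=1$. We have $\|\gamma_Q\|_{(M)}\lesssim1$, by Lemma \ref{mol} with $M+1$. Lemma \ref{smooth} with $f=\gamma_Q$ gives $g$, and
\[
\widetilde m=m_Q-P(\gamma_Q+g)=G\Lambda_Q-Pg
\]
satisfies $\|\langle Z\rangle^{M-1}\widetilde m\|_{W^{1,2}}\lesssim1$, while $|g|\lesssim\langle x\rangle^{-M}$. Put $\Phi=\cN\widetilde m$. Since $\Lambda_Q$ vanishes for $t<1$, \eqref{elocdata} applies to all balls of radius $r\le1/4$. With $r=1/4$ it gives $\|\Phi\|_{L^p(\Delta(x,1))}\lesssim\langle x\rangle^{2-M}$. With Lemma \ref{rv}(ii) it gives, for all $r\le1/4$,
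\[
\Big(\fint_\Delta\Phi^p\Big)^{1/p}\lesssim\Big(\fint_{K\Delta}\Phi^{2_\#}\Big)^{1/2_\#}+\Big(\fint_{K\Delta}|g|^p\Big)^{1/p}.
\]
By Lemma \ref{gehring}, $\|\Phi\|_{L^q(\Delta(x,1))}\lesssim\langle x\rangle^{2-M}$ for some $q>p$ independent of $Q$. For large $M$ this is \eqref{molbound} for the pair $(\widetilde m,-g)$.

\smallskip\noindent\textbf{Case 3: $\rX=\rR,\rN$ and $2\le p<n$.} Fix $s\in(2_\#,2)$.

\emph{Step 1: $(\rX)_s$ is solvable.} Let $f\in C_c^\infty$, $\Psi=\cM_{2_\#}[f]$, $\alpha>0$ and $\Omega=\{\Psi>\alpha\}$. We use the Calder\'on--Zygmund decomposition $f=f_0+\sum_{i\ge1}f_i$, where
\[
[f_0]\lesssim\min\{\Psi,\alpha\},\qquad\supp f_i\subset Q_i,\qquad\|f_i\|_{\cF^{2_\#}}\lesssim\alpha|Q_i|^{1/2_\#},\qquad\sum_i\one_{Q_i}\lesssim\one_\Omega.
\]
For $\rX=\rR$ this is Auscher's decomposition of Sobolev functions \cite{Aus}. Recall that $\cF^{2_\#}\subset\cE$. Apply Lemma \ref{smooth} to $f_i$ at the scale of $Q_i$, obtaining $g_i$ and $v_i=P(f_i+g_i)$. For $M$ large, $[g_i]$ is at most $C\alpha$ times a $2p$-molecule for $Q_i$. By Lemma \ref{rv}(v), $\sum g_i$ converges in $\cF^{2_\#}\cap\cF^p$, and its norm in $\cF^p$ is $\lesssim\alpha|\Omega|^{1/p}$. Thus
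\[
Pf=P\Big(f_0-\sum_ig_i\Big)+\sum_iv_i\qquad\text{in }Y.
\]
Apply \eqref{elocdata} to $v_i$ on the balls $\Delta$ of radius $\ell(Q_i)$ with $5\Delta\cap Q_i=\emptyset$. The rapid decay of $v_i$ and $g_i$, which also controls the heights above $\ell(Q_i)$, gives $\int_{\rn\setminus KQ_i}\cN v_i\lesssim\alpha|Q_i|$. By Chebyshev's inequality and \eqref{solv2},
\[
|\{\cN Pf>\alpha\}|\lesssim\alpha^{-p}\|f_0\|_{\cF^p}^p+|\Omega|\lesssim\alpha^{-p}\int\min\{\Psi,\alpha\}^p.
\]
Integration against $\alpha^{s-1}d\alpha$ gives $\|\cN Pf\|_s\lesssim\|\Psi\|_s\lesssim\|f\|_{\cF^s}$. By Case 1, \eqref{epoisson} holds with exponent $s$.

\emph{Step 2: raising the exponent.} We find $\ep>0$ with the following property. If \eqref{epoisson} holds with an exponent $r\in[s,p)$, then it holds with every exponent $q\in(r,p]$ such that $q^*/r^*\le1+\ep$. (Note that $q/r\le q^*/r^*$.) Finitely many such steps lead from $s$ to $p$.

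Let $\chi$ be a standard cutoff adapted to a fixed dilate of $\bB_\Delta$, and let $\chi\Lambda$ denote the triple $(\chi H,\chi F_0,\chi F_1)$. Summing a geometric series for the term $F_1\partial_t\chi$, we get
\begin{equation}\label{cut}
h_{\chi\Lambda}\lesssim h_\Lambda\one_{K\Delta}.
\end{equation}
By \eqref{cut} and Fatou's lemma we may assume that $h=h_\Lambda\in L^r\cap L^q$. Then $w=G\Lambda\in\cX^r$. Below, $\Delta$ is any ball, $R$ is its radius, and $\chi=1$ on a large fixed dilate of $\bB_\Delta$. The constant $C_0$ does not depend on $r$.

First write $w=w_1+w_2$ with $w_1=G(\chi\Lambda)$. Then $\|w_1\|_{\cX^r}\le C_r\|h\one_{K\Delta}\|_r$, and $w_2$ is a null solution where $\chi=1$. Apply Lemma \ref{rv}(iii) and Proposition \ref{loc} to $w_2$, both with exponent $p$, and then H\"older's inequality. Together with Lemma \ref{rv}(ii), this gives
\[
\Big(\fint_\Delta(\nt w)^{r^*}\Big)^{1/r^*}\le C_0\Big(\fint_{K\Delta}(\nt w)^{2_\#}\Big)^{1/2_\#}+C_rR\Big(\fint_{K\Delta}h^r\Big)^{1/r}.
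\]
The last term is at most $C_r\inf_{K\Delta}I_1\cM_rh$. Apply Lemma \ref{gehring} to $(\nt w)^{r^*}$ with $\theta=2_\#/s$. It gives $\ep$, independent of $r$, such that for $q$ as above
\begin{equation}\label{zeroth}
\|\nt w\|_{q^*}\lesssim\|I_1\cM_rh\|_{q^*}\lesssim\|h\|_q.
\end{equation}

Next let $w_\Delta=0$ if $\rX=\rR$, and $w_\Delta=\fint_{T_{4\Delta}}w$ if $\rX=\rN$. In both cases Poincar\'e's inequality gives $\|w-w_\Delta\|_{L^2(T_{4\Delta})}\lesssim R\|\nabla w\|_{L^2(T_{4\Delta})}$. This time write
\[
w-w_\Delta=w_1+w_2,\qquad w_1=G\big(\chi H,\chi F_0,\chi(F_1-w_\Delta B_1)\big).
\]
Again $w_2$ is a null solution in $\bB_{4\Delta}$. The control function of the new source is $\lesssim h'\one_{K\Delta}$, where $h'=h+\cM_2b\cdot\cM\nt w$. By Proposition \ref{loc}, \eqref{box} and Lemma \ref{rv}(ii),
\[
\Big(\fint_\Delta(\cN w)^r\Big)^{1/r}\le C_0\Big(\fint_{K\Delta}(\cN w)^{2_\#}\Big)^{1/2_\#}+C_r\Big(\fint_{K\Delta}(h')^r\Big)^{1/r}.
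\]
After decreasing $\ep$, again independently of $r$, Lemma \ref{gehring} and \eqref{zeroth} give
\[
\|\cN w\|_q\lesssim\|h'\|_q\lesssim\|h\|_q+\|b\|_n\|\nt w\|_{q^*}\lesssim\|h\|_q.\qedhere
\]
\end{proof}

\section{Perturbation of the Lower Order Terms}\label{s.pert}

Let $p$ satisfy \eqref{range}, and let $(\rX)_p$ be solvable for the admissible operator $\cL$. Let $\cL'=\cL+\cK$, where
\[
\cK u=E_2\cdot\nabla u-\dv(E_1u),\qquad c=|E_1|+|E_2|\in L^n(\rn).
\]
We prove that $(\rX)_p$ is solvable for $\cL'$ whenever $\cL'$ is admissible. Since $\cL_0$ is admissible, this gives both implications of Theorem \ref{main}. We write $P'$ and $G'$ for the solution operators of $\cL'$. When they exist, $I+G\cK$ is invertible on $Y$, with inverse $I-G'\cK$, and
\begin{equation}\label{resolvent}
(I+G\cK)P'f=Pf.
\end{equation}

\subsection{Small perturbations}

\begin{lemma}\label{small}
For $u\in Y\cap\cX^p$ we have $\|G\cK u\|_{\cX^p}\lesssim\|c\|_n\|u\|_{\cX^p}$. If $\|c\|_n$ is small enough, then $\cL'$ is admissible and $(\rX)_p$ is solvable for $\cL'$.
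\end{lemma}

\begin{proof}
We represent $\cK u$ as a source. If $\rX=\rD$, take $(E_2\cdot\nabla u,E_1u,0)$ and put $d_Q=a_Q(|u|+t|\nabla u|)$.

If $\rX=\rR,\rN$, put $d_Q=a_Q(\nabla u)+a_{\widehat Q}(\nabla u)$ and $u_Q=\fint_{W_Q}u$. By Poincar\'e's inequality, $|u_Q-u_{\widehat Q}|\lesssim\ell(Q)d_Q$. Define
\[
u^\circ=u_Q+\Big(\frac t{\ell(Q)}-1\Big)(u_{\widehat Q}-u_Q)\qquad\text{on }W_Q.
\]
This function is continuous and piecewise affine in $t$. Take the triple $(E_2\cdot\nabla u,\ E_1(u-u^\circ),\ E_1u^\circ)$.

In both cases the H\"older, Sobolev and Poincar\'e inequalities give
\begin{equation}\label{nuQ}
\nu_Q\lesssim c_Qd_Q.
\end{equation}
For $\sigma=1$ the triple is indeed a source, because $\sum d_Q^2|W_Q|\lesssim\|u\|_Y^2$, and moreover
\[
\sup_Qa_Q(E_1u^\circ)\one_Q\lesssim\cM_2c\cdot\sup_Qa_Q(u)\one_Q.
\]
Lemma \ref{rv}(i),(iv) and H\"older's inequality give $\|h_{\cK u}\|_p\lesssim\|c\|_n\|u\|_{\cX^p}$. Theorem \ref{poisson} now proves the estimate. Also $\|G\cK\|_{Y\to Y}\lesssim\|c\|_n$. For small $\|c\|_n$, the Neumann series for $(I+G\cK)^{-1}$ converges in $Y$ and in $Y\cap\cX^p$, and the last claim follows from \eqref{resolvent}.
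\end{proof}

\subsection{Large perturbations}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cL'$ be admissible. Split each $E_i$ into a part that is small in $L^n$ and a bounded part with compact support. By Lemma \ref{small}, we may include the small parts in $\cL$. After a dilation, $c$ is then bounded and supported in $\Delta_1$. Constants may now depend on $\cL$ and $\cL'$. We fix $\delta$ as in Lemma \ref{local} for both operators.

\emph{Step 1: removing a boundary layer.} Let $\ep$ be a small power of $2$, and let $(H,F_0,F_1)$ be the source representing $\cK u$ in the proof of Lemma \ref{small}. Put
\[
\cK_\flat u=\one_{\{t<\ep\}}\big(H,\ F_0,\ F_1-F_1(\cdot,\ep)\big),\qquad\cK_\sharp=\cK-\cK_\flat.
\]
Since $c_Q\lesssim\ell(Q)$, and $|\partial_tF_1|\lesssim d_Q$ on $W_Q$, \eqref{nuQ} gives $h_{\cK_\flat u}\lesssim\ep\sup_Qd_Q\one_Q$. Hence $\|G\cK_\flat u\|_{\cX^p}\lesssim\ep\|u\|_{\cX^p}$.

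Also $\|\cK_\flat\|_{Y\to Y^*}\lesssim\ep^{1/(n+1)}$. Indeed, $\|\vp\|_{L^2(\Delta_1\times(0,\ep))}\lesssim\ep^{1/(n+1)}\|\vp\|_Y$. This handles $H$, and also $F_0$ when $\rX=\rD$. When $\sigma=1$, the total vector field of $\cK_\flat u$ is $E_1(u-u_Q)$ on $Q\times(0,\ep)$, where $\ell(Q)=\ep$, and Poincar\'e's inequality applies.

Fix $\ep<1/n$ so small that $J=(I+G\cK_\flat)^{-1}$ exists on $Y$ and satisfies $\|Jv\|_{\cX^p}\le2\|v\|_{\cX^p}$ for $v\in Y\cap\cX^p$. Let $f\in C_c^\infty$ with $\|f\|_{\cF^p}=1$, and put $u=P'f$ and $u_\flat=JPf$. By \eqref{resolvent},
\begin{equation}\label{maineq}
u+JG\cK_\sharp u=u_\flat,\qquad\|u_\flat\|_{\cX^p}\lesssim1.
\end{equation}
We must show that $\|u\|_{\cX^p}\lesssim1$.

\emph{Step 2: an equation on a tube.} The functional $\cK_\sharp v$ depends only on the values of $v$ in $\Delta_2\times(\ep,\infty)$. Let $\Theta$ be a smooth cutoff with bounded gradient, equal to $1$ there and supported in $\Sigma=\{|x|\le3,\ t\ge\ep/2\}$. Then $\cK_\sharp=\cK_\sharp\Theta$. Let $\omega=1+t$. For $\beta\in\mathbb R$, let $\cT_\beta$ be the space of functions $v$ supported in $\Sigma$ with $\omega^\beta v\in W^{1,2}(\reu)$. These spaces are nested, and functions with compact support are dense in each. By \eqref{sob}, $\cT_0$ is a closed subspace of $Y$ and $\Theta:Y\to\cT_0$ is bounded. Put
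\[
T=\Theta JG\cK_\sharp:\cT_0\to\cT_0.
\]
The operator $I+(JG\cK_\sharp)\Theta=J(I+G\cK)$ is invertible on $Y$. Reversing the order of the two factors, we see that $I+T$ is invertible on $\cT_0$. By \eqref{maineq},
\begin{equation}\label{tubeeq}
(I+T)\Theta u=\Theta u_\flat.
\end{equation}

Let $(\vartheta_k(t))_{k\ge0}$ be a smooth dyadic partition of unity on $[0,\infty)$, with $\supp\vartheta_k\subset[2^{k-1},2^{k+1}]$ for $k\ge1$. For $k\ge3$ let
\[
\Omega_k=\Delta_{2^k}\times(2^{k-2},2^{k+2}),\qquad\mathbf e_k(v)=\big\||\nabla v|+2^{-k}|v|\big\|_{L^2(\Omega_k)}.
\]
Put $\alpha=\frac np-\frac{n-1}2-\sigma$. By \eqref{sob}, scaling and Theorem \ref{poisson},
\begin{gather}
\|\vartheta_k\Theta v\|_Y\lesssim\mathbf e_k(v)\lesssim2^{-k\alpha}\|v\|_{\cX^p},\label{f1}\\
\|v\|_{\cX^p}\lesssim2^{k\alpha}\|v\|_Y\qquad\text{if }\supp v\subset\Omega_k,\label{f2}\\
\|G(H-\dv F)\|_{\cX^p}\lesssim2^{k\alpha}\big(\|H\|_{L^2L^{2_*}}+\|F\|_2\big)\qquad\text{if $H,F$ vanish outside $\Omega_k$.}\label{f3}
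\end{gather}
On a bounded part of $\Sigma$ the analogous estimates are trivial, since $\Sigma$ stays away from the boundary. By \eqref{f1},
\begin{equation}\label{f4}
\|\Theta v\|_{\cT_\beta}\lesssim_\beta\|v\|_{\cX^p}\qquad\text{for every }\beta<\alpha.
\end{equation}

\emph{Step 3: a commutator estimate.} Let $\|v\|_{\cT_0}\le1$, $k\ge3$, $v_k=\vartheta_kv$ and $g_k=G\cK v_k$. Note that $\cK v_k=\cK_\sharp v_k$. The weight $\varpi=\min\{\max\{|x|,1\},2^k\}^\delta$ equals $1$ on the support of $c$. So Lemma \ref{local}(i) gives
\begin{equation}\label{gk}
\|\varpi\nabla g_k\|_2+\|\varpi g_k\|_{L^2L^{2^*}}\lesssim1.
\end{equation}
Let $\chi_k\in C_c^\infty(\Omega_k)$ equal $1$ on $\Sigma\cap\supp\vartheta_k$, with $|\nabla\chi_k|\lesssim2^{-k}$. For $\beta\in\mathbb R$ put $\mu=\chi_k(2^k/\omega)^\beta$. Then
\[
G\cK(\mu v_k)=\mu g_k-G\cR_{k,\beta},\qquad\cR_{k,\beta}=[\cL,\mu]g_k+v_k(E_1-E_2)\cdot\nabla\mu.
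\]
We have $|\nabla\mu|\lesssim2^{-k}$ and $\|\varpi^{-1}\nabla\mu\|_{L^\infty L^n}\lesssim2^{-k\delta}$. By \eqref{comm}, \eqref{gk} and H\"older's inequality, $\cR_{k,\beta}=H-\dv F$ with $H,F$ supported in $\Omega_k$ and
\begin{equation}\label{gain}
\|H\|_{L^2L^{2_*}}+\|F\|_2\lesssim2^{-k\delta}.
\end{equation}
Since $\cK_\flat(\mu g_k)=0$, we have $J(\mu g_k)=\mu g_k$. Therefore
\begin{equation}\label{key}
JG\cK_\sharp(\omega^{-\beta}v_k)=\omega^{-\beta}\chi_kg_k-2^{-k\beta}JG\cR_{k,\beta}.
\end{equation}
From now on $\beta=\alpha-\delta/2$. By \eqref{gain} and \eqref{f3},
\begin{equation}\label{err}
\|2^{-k\beta}JG\cR_{k,\beta}\|_{\cX^p}\lesssim2^{-k\delta/2},\qquad\|JG\cR_{k,0}\|_Y\lesssim2^{-k\delta}.
\end{equation}

\emph{Step 4: $I+T$ is invertible on $\cT_\beta$.} Let $S_k=(\omega^\beta T\omega^{-\beta}-T)\vartheta_k$ for $k\ge0$. For $k\ge3$, use \eqref{key} with the exponents $\beta$ and $0$. The terms $\Theta\chi_kg_k$ cancel, and \eqref{err} and \eqref{f4} give $\|S_k\|_{\cT_0\to\cT_0}\lesssim2^{-k\delta/2}$.

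Each $S_k$ is compact on $\cT_0$. Indeed, $\cK_\sharp\vartheta_k:\cT_0\to Y^*$ is compact by Rellich's theorem, because $c$ is bounded and has compact support. So $T\vartheta_k$ and $T\omega^{-\beta}\vartheta_k$ are compact into $\cT_0$. The latter operator is also bounded into $\cT_{\beta'}$ for $\beta<\beta'<\alpha$, by Lemma \ref{small}, Step 1 and \eqref{f4}. It is therefore compact into $\cT_\beta$.

Thus $S=\sum_kS_k$ is compact, and $\omega^\beta T\omega^{-\beta}=T+S$ on functions with compact support. It follows that $T$ acts boundedly on $\cT_\beta$, consistently with its action on $\cT_0$, and that $I+T$ is Fredholm of index zero on $\cT_\beta$. If $\beta\ge0$ it is injective, since $\cT_\beta\subset\cT_0$. If $\beta<0$ it is surjective, since its range is closed and contains the dense subspace $\cT_0$. In both cases it is invertible, and the two inverses agree on $\cT_0\cap\cT_\beta$. From \eqref{tubeeq} and \eqref{f4} we conclude that
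\[
\|\Theta u\|_{\cT_\beta}\lesssim1.
\]

\emph{Step 5: recovering the loss of $\delta/2$.} Take $v=\omega^\beta\Theta u$ in Step 3. By \eqref{maineq}, $u=u_\flat-\sum_kJG\cK_\sharp(\omega^{-\beta}v_k)$ in $Y$. By \eqref{key} and \eqref{err}, the function $u+\sum_{k\ge3}\omega^{-\beta}\chi_kg_k$ has norm $\lesssim1$ in $\cX^p$. Hence, by \eqref{f1} and \eqref{gk},
\[
\mathbf e_k(u)\lesssim2^{-k\alpha}+2^{-k\beta}\lesssim2^{-k\beta}.
\]
Now we use that $\cL'u=0$. For large $k$, cover $\Sigma\cap\supp\vartheta_k$ by boundedly many balls of radius $2^{k-5}$ whose triples lie in $\Omega_k$. Lemma \ref{local}(ii) for $\cL'$, with $\rho=3$, gives
\[
\|\vartheta_k\Theta u\|_Y\lesssim2^{-k\delta}\mathbf e_k(u)\lesssim2^{-k\alpha}2^{-k\delta/2}.
\]
The finitely many remaining $k$ are controlled by $\|\Theta u\|_{\cT_\beta}$. Summing with \eqref{f2}, we get $\|\Theta u\|_{\cX^p}\lesssim1$. Finally $u=u_\flat-JG\cK_\sharp\Theta u$, so $\|u\|_{\cX^p}\lesssim1$ by Lemma \ref{small} and Step 1.
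\end{proof}

\section{Existence and Uniqueness}\label{s.wp}

We prove Theorem \ref{wp}. By \eqref{solv2}, $P$ extends to a bounded operator $\cF^p\to\cX^p$ whose values are weak solutions.

\subsection{Existence}
Let $\rX=\rD$. For $f\in C_c^\infty$, subtract from $Pf$ a smooth compactly supported extension of $f$, and call the difference $w\in Y_0$. By Hardy's inequality in $t$,
\[
\iint_{t<1}(|w|+t|\nabla w|)^2\,\frac{dx\,dt}t<\infty.
\]
By Fubini's theorem, the Whitney averages of $|w|+t|\nabla w|$ tend to zero in almost every cone. By density and the maximal estimate, for every $f\in L^p$ and $u=Pf$ the $L^2$ Whitney averages of $|u-f(x)|+t|\nabla u|$ tend to zero in almost every cone, $x$ being its vertex. They are dominated by $\cN u(x)+|f(x)|$.

Sobolev's inequality on slices, and Caccioppoli's inequality for $\partial_tu$, give
\[
\Big(\fint_{\Delta(x,t/20)}|u(y,t)-f(x)|^{2^*}dy\Big)^{1/2^*}\lesssim\Big(\fint_{\mathcal C_{x,t}}\big(|u-f(x)|+t|\nabla u|\big)^2\Big)^{1/2}.
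\]
The right side tends to zero in $L^p(dx)$. For $p\le2^*$, the continuity of translations in $L^p$ then yields $u(\cdot,t)\to f$ in $L^p$.

Let $\rX=\rR,\rN$ and $u\in\cX^p$. By Lemma \ref{rv}(i),(iv), the function $(1+b)(|u|+|\nabla u|)$ is integrable on each $T_\Delta$, with integral at most $C_\Delta\|u\|_{\cX^p}$. So $u(\cdot,t)$ converges in $L^1_{\rm loc}$ to a trace, which depends continuously on $u$. By Poincar\'e's inequality along Whitney chains, this trace is also the non-tangential limit (see \cite[Theorem 3.1]{KP}). For a solution, the Neumann condition in Theorem \ref{wp} is equivalent to $B_\cL[u,\vp]=\int f\,\overline{\Tr\vp}$ for all $\vp\in C_c^\infty(\ree)$. Both boundary conditions therefore pass from $f\in C_c^\infty$ to $f\in\cF^p$.

\subsection{Uniqueness}
Let $\chi_R\in C_c^\infty(\bB_{2R})$ be a standard cutoff equal to $1$ on $\bB_R$. Let $\mathcal I_R$ be the set of cubes $Q$ for which $W_Q$ meets $\bB_{2R}\setminus\bB_R$, and put $\Pi_RF=\sup_{Q\in\mathcal I_R}a_Q(F)\one_Q$. For fixed $x$ and large $R$, the cubes of $\mathcal I_R$ that contain $x$ have side length comparable to $R$. Since $a_Q(F)\lesssim|Q|^{-1/q}\|\nt F\|_q$, dominated convergence gives
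\begin{equation}\label{infty}
\|\Pi_RF\|_q\to0\quad\text{as }R\to\infty,\qquad\text{if }\nt F\in L^q,\ 1<q<\infty.
\end{equation}

\emph{The Dirichlet problem.} Let $u$ be a solution with $\nt u\in L^p$ and non-tangential limit zero. By Caccioppoli's inequality, $\cN u\in L^p$. Let $\chi=\chi_R\,\eta(t/\ep)$, where $\eta$ is smooth, vanishes on $(0,1)$ and equals $1$ on $(2,\infty)$. Then $\chi u=G[\cL,\chi]u$. For the source $(H,F,0)$ given by \eqref{comm},
\[
\nu_Q\lesssim\ell(Q)\|\nabla\chi\|_{L^\infty(W_Q)}\,a_Q(|u|+t|\nabla u|).
\]
Theorem \ref{poisson}, Caccioppoli's inequality and Lemma \ref{rv}(i) give
\[
\|\chi u\|_{\cX^p}\lesssim\|\nt^{K\ep}u\|_p+\|\Pi_R(|u|+t|\nabla u|)\|_p.
\]
Both terms tend to zero as $\ep\to0$ and $R\to\infty$. Hence $u=0$.

\emph{The regularity and Neumann problems.} Suppose first that $u\in\cX^p$ is a solution with datum $f\in\cF^p$, and that $u\in W^{1,2}(T_R)$ for all $R$. We claim that $u=Pf$. We have $\chi_Rf\in\cE\cap\cF^p$ and
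\[
\chi_Ru=P(\chi_Rf)+G[\cL,\chi_R]u.
\]
Represent the commutator by the source $(H,0,F)$ from \eqref{comm}. Only the cubes $Q\in\mathcal I_R$ contribute. For these, $a_Q(F)\lesssim R^{-1}a_Q(u)$ and
\[
\nu_Q\lesssim\big(\ell(Q)/R+b_Q\big)\big(a_Q(\nabla u)+R^{-1}a_Q(u)\big).
\]
By Theorem \ref{poisson}, Lemma \ref{rv}(iv) and H\"older's inequality,
\[
\|G[\cL,\chi_R]u\|_{\cX^p}\lesssim\|\Pi_R\nabla u\|_p+\|\Pi_Ru\|_{p^*}.
\]
This tends to zero by \eqref{infty}. Since $\chi_Rf\to f$ in $\cF^p$, the claim follows.

Now let $u\in\cX^p$ be any solution with datum zero. If $p\ge2$, Lemma \ref{rv}(ii) shows that the claim applies, so $u=0$. If $p<2$, let $u_\ep=u(\cdot,\cdot+\ep)$, and let $f_\ep$ be its datum. On a ball $\Delta$ of radius $\ep$, Caccioppoli's inequality for $\partial_tu$ and Lemma \ref{rv}(i) give
\[
\Big(\fint_{3\Delta}\sup_{\ep\le t\le3\ep}|\nabla u|^2\,dx\Big)^{1/2}\lesssim\fint_{K\Delta}\nt(\nabla u).
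\]
With Kolmogorov's inequality for $\cM_2$, this controls $\nt^\ep(\nabla u_\ep)$ and $\nabla u(\cdot,\ep)$ in $L^p$. The heights above $\ep$ are controlled by Lemma \ref{rv}(i). Using Lemma \ref{rv}(iii), and H\"older's inequality for $B_1u(\cdot,\ep)$, we obtain
\[
\|u_\ep\|_{\cX^p}+\|f_\ep\|_{\cF^p}\lesssim\|u\|_{\cX^p}.
\]
The claim gives $u_\ep=Pf_\ep$. The data $f_\ep$ are bounded in $\cF^p$ and tend to zero in distributions, so they tend to zero weakly. Hence $u_\ep\to0$ weakly in $L^2_{\rm loc}(\reu)$, and $u=0$. This completes the proof of Theorem \ref{wp}.\qed

\section{Consequences and Sharpness}\label{s.sharp}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorems \ref{main} and \ref{wp}, it suffices that the energy solutions of $\cL_0$ satisfy \eqref{solv} in the stated ranges. This is known. Case (i) is classical, by the Fourier transform and Mikhlin's theorem. Case (ii) is due to Jerison and Kenig \cite{JK} and to Kenig and Pipher \cite{KP}; see \cite{AM14} for energy solutions in the half-space. Case (iii) is due to Hofmann, Kenig, Mayboroda and Pipher \cite{HKMP1,HKMP2}. Case (iv) is in \cite{AAM} for $p=2$, and in \cite{AM19} for $p$ near $2$; see also \cite[Section 9]{B2}.

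For the magnetic operator, \eqref{sob} and the diamagnetic inequality give, for $u\in Y$,
\[
\|\mathbf au\|_2\lesssim\|\mathbf a\|_n\|\nabla|u|\|_2\le\|\mathbf a\|_n\|(\nabla-i\mathbf a)u\|_2.
\]
Hence $\operatorname{Re}B_\cL[u,u]\ge\lambda\|(\nabla-i\mathbf a)u\|_2^2\gtrsim(1+\|\mathbf a\|_n)^{-2}\|\nabla u\|_2^2$, and the Lax--Milgram lemma applies.
\end{proof}

In the following examples $A$ is the identity, so all three problems are solvable for $\cL_0$ for every $1<p<\infty$.

\begin{proposition}\leavevmode
\begin{enumerate}[(i)]
\item There are admissible operators, with arbitrarily small lower order coefficients in $C_c^\infty(\rn)$, for which $(\rR)_p$ and $(\rN)_p$ fail for all $n\le p<\infty$.
\item For every $p\in(2,n)$ there is $V\in L^{n/2,\infty}(\rn)$ such that $-\Delta+V$ is coercive on $Y$ and $(\rN)_p$ fails.
\item There is $V\in C_c^\infty(\rn)$ such that uniqueness in Theorem \ref{wp} fails for $-\Delta+V$, for all three problems and all $p>2$ in \eqref{range}.
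\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\theta\in C_c^\infty(\rn)$ be real and not identically zero, and let $\cL=-(\nabla-i\nabla\theta)^2$. Then $Pf=e^{i\theta}v$, where $v$ is the harmonic energy solution with datum $e^{-i\theta}f$. Fix a box $W\Subset\reu$ on which $\theta$ is not constant. The function $e^{-i\theta}$ is not harmonic on $W$. So Poincar\'e's inequality and a compactness argument give $\|v\|_{L^2(W)}\lesssim\|\nabla(e^{i\theta}v)\|_{L^2(W)}$ for harmonic $v$. Solvability would thus imply
\[
\|v\|_{L^2(W)}\lesssim\|[f]\|_p.
\]
For $\rX=\rR$ and $p\ge n$, choose $0\le f_k\le1$ with $f_k=1$ on $\Delta_k$ and $\|\nabla f_k\|_p\to0$. The corresponding $v_k$ converge to the Poisson extension of $e^{-i\theta}$, which is not zero. This is a contradiction. For $\rX=\rN$, take $f\ge0$ supported away from $\supp\theta$. Then $v\gtrsim\int\langle y\rangle^{1-n}f(y)\,dy$ on $W$. This is again a contradiction, since $\langle y\rangle^{1-n}\notin L^{p'}$ at infinity when $p\ge n$.

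(ii) Let $V=-\kappa|x|^{-2}$ with $0<\kappa<(n-2)^2/4$. The form is coercive by Hardy's inequality. The trace of the Neumann solution is $(-\Delta_x+V)^{-1/2}f$, and its gradient is controlled in $L^p$ by $\nt(\nabla Pf)$ \cite[Theorem 3.1]{KP}. So $(\rN)_p$ implies that $\nabla(-\Delta_x+V)^{-1/2}$ is bounded on $L^p$. Hassell and Lin \cite{HL} showed that this requires
\[
p<\frac n{\frac n2-\sqrt{(n-2)^2/4-\kappa}},
\]
and the right side tends to $2$ as $\kappa\to(n-2)^2/4$.

(iii) Take $V$ real and such that $-\Delta_x+V$ has an eigenvalue $-\tau^2<0$, with exponentially decaying eigenfunction $\phi$. The solutions $\phi(x)\sin\tau t$ and $\phi(x)\cos\tau t$ have zero Dirichlet and zero Neumann data respectively. Both satisfy $\nt u+\nt(\nabla u)\lesssim\langle x\rangle^{-n/2}$, which lies in $L^q$ for every $q>2$.
\end{proof}

\end{document}
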